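\documentclass[twoside]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\def\mC{{\mathbb C}}
\def\mF{{\mathbb F}}
\def\mP{{\mathbb P}}
\def\mQ{{\mathbb Q}}
\def\mR{{\mathbb R}}
\def\mZ{{\mathbb Z}}
\def\cO{{\mathcal O}}
\def\tB{\widetilde{B}}

\begin{document}

\title[A double cover with $p_g=0$, $K^2=3$ and $H_1=\mZ/2\mZ$]
      {A double cover of the Cayley cubic with
       $p_g=0$, $K^2=3$ and $H_1=\mZ/2\mZ$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 14J29; Secondary 14E20, 14J17}

\keywords{Cayley cubic, double cover, surface of general type}

\maketitle

H.~Park, J.~Park and D.~Shin~\cite{PPS} gave the first surface of general type
with $p_g=0$, $K^2=3$ and $H_1=\mZ/2\mZ$. They blow up the plane $22$ times,
contract two chains of rational curves, and take a $\mQ$-Gorenstein smoothing,
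whose homology they compute by a rational blow-down. This paper gives an
elementary proof of their theorem, in which the surface is a double cover with
an explicit equation. No deformation theory or surgery is needed, and every
calculation can be checked by hand.

The proof rests on one quartic section of Cayley's four-nodal cubic surface. In
coordinates $(u:v:s:t)$ on $\mP^3$, put $h=s^2-uv$ and
\begin{gather*}
 \Sigma=\{\,3(u^3+v^3-2suv)+8th=0\,\},\\
 f=4v^3(4s-11t)-9u^2v^2+132uvt^2+12t^2(t^2-4st-4s^2).
\end{gather*}
The curve $f=0$ on $\Sigma$ has a single singular point. Resolving it gives the
numerical invariants and the minimality of the double cover, and a symmetry of
order three then determines its first homology.

\begin{theorem}
\label{thm-main}
 The field $\mC(\Sigma)\bigl(\sqrt{fh/s^6}\bigr)$ is the function field of a
 minimal complex surface $X$ of general type with $p_g(X)=0$, $K_X^2=3$ and
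 $H_1(X;\mZ)=\mZ/2\mZ$.
\end{theorem}

\subsubsection*{Remark}
Two constructions later than~\cite{PPS} give surfaces with these invariants, and
even with $\pi_1=\mZ/2\mZ$; we do not compute $\pi_1(X)$. Keum, Lee and
H.~Park~\cite{KLP} contract three chains in a blow-up of a special Enriques
surface and again use a $\mQ$-Gorenstein smoothing. Cartwright and
Steger~\cite{CS} take quotients of fake projective planes and rely on computer
calculations with arithmetic groups.

Our method is that of the double planes of Campedelli and Du Val;
see~\cite{Bo,CaSt}. The closest examples known to us are the double planes with
$K^2=1$ and torsion $\mZ/2\mZ$ or $\mZ/4\mZ$ of Calabri, Ciliberto and Mendes
Lopes~\cite{CCM}, and the bidouble plane with $p_g=0$ and $K^2=3$ which
Rito~\cite{Ri} found by computer, without determining its torsion. Mendes Lopes
and Pardini~\cite{MP} use double covers of the Cayley cubic, branched at the
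nodes, in constructing other surfaces with $p_g=0$ and $K^2=3$. Our count of
\'etale double covers is Beauville's argument from~\cite{Be}.

\section{Main construction}

We use standard facts on surfaces and double covers as in~\cite{BHPV}. Let
$\omega=e^{2\pi i/3}$ and $\rho(u:v:s:t)=(\omega u:\omega^2v:s:t)$. The
polynomials $f$, $h$ and the equation of $\Sigma$ are $\rho$-invariant. The fixed
points of $\rho$ on $\Sigma$ are
\[
 P=(0:0:1:0)\qquad\text{and}\qquad O_0=(0:0:0:1).
\]
The singular points of $\Sigma$ are the four nodes $O_0$ and
$O_j=\rho^j(8:8:8:3)$, $j=1,2,3$. Let $Y\to\Sigma$ be the minimal resolution,
$N_0,\dots,N_3$ its exceptional $(-2)$-curves, and $H=-K_Y$ the hyperplane class.
The surface $Y$ is rational, with $H^2=3$ and $b_2(Y)=7$.

On the cone $h=0$ we may write $(u,v,s)=(a^2,b^2,ab)$, and then
$u^3+v^3-2suv=(a^3-b^3)^2$. So $h$ vanishes on $\Sigma$ doubly along the three
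lines $\ell_j=O_0O_j$. The divisor of $h$ on $Y$ is orthogonal to every $N_i$, so
it equals
\begin{equation}
\label{eq-h}
 2(\ell_1+\ell_2+\ell_3)+3N_0+N_1+N_2+N_3 .
\end{equation}

Let $B$ be the divisor $f=0$ on $\Sigma$. It misses the nodes, because
$f(0,0,0,1)=12$ and $f(8,8,8,3)=76$. We also regard it as a member of $|4H|$ on
$Y$.

\begin{lemma}
\label{lem-local}
 At $P$ the curve $B$ consists of three smooth branches, any two of which have
 intersection number $6$. The group $\operatorname{Aut}(\mC)$ permutes them
 transitively, and $t/s$ has order $3$ on each of them.
\end{lemma}

\begin{proof}
 Set $s=1$. Then $u,v$ are local coordinates on $\Sigma$ at $P$, and
 \[
  t=\frac{3(2uv-u^3-v^3)}{8(1-uv)},\qquad
  f=16v^3+(\text{terms of order}\ge4).
 \]
 So $B$ has multiplicity $3$ at $P$, and it is enough to find three branches with
 the stated properties. Substitute $v=mu^2$. Then $t=cu^3$, where
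 \[
  c=\frac{3(2m-1-m^3u^3)}{8(1-mu^3)} .
 \]
 Define
 \[
  z=\frac{uv}{2t}=\frac{m}{2c},\qquad
  n=\frac{v^3}{3t^2}=\frac{m^3}{3c^2},\qquad
  y=z-2+t .
 \]
 At the point $Q$ given by $(u,m)=(0,3/4)$ we have $c=3/16$, $z=2$, $n=4$ and
 $y=0$. Since $z=4m/(6m-3)$ on $u=0$, the functions $u,y$ are local coordinates
 at $Q$. The equation of $\Sigma$ and the function $f$ become
 \begin{equation}
 \label{eq-n}
  9tn^2-4kn+8z^3=0,\qquad f=12t^2(\lambda n-g),
 \end{equation}
 where $\lambda=4-11t$ and
 \begin{align*}
  k&=3z-2+4tz=(3+4t)y+4+5t-4t^2,\\
  g&=3z^2-22tz-t^2+4t+4=3y^2+(12-28t)y+16-52t+24t^2 .
 \end{align*}

 To eliminate $n$, put $\Psi=9tg^2-4\lambda kg+8\lambda^2z^3$.
 By~\eqref{eq-n},
 \[
  \Psi=(g-\lambda n)\bigl(9t(g+\lambda n)-4\lambda k\bigr),
 \]
 and the second factor equals $-64$ at $Q$. Thus $f$ is a unit times $t^2\Psi$
 near $Q$. Multiplying out the definition of $\Psi$, with $z=y+2-t$, gives
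 \[
  \Psi=81ty^4-4(4-37t+4t^2)y^3+4t^2(31-2t)y^2+8t^3(2-t)(5y+t).
 \]
 Now put $y=\varepsilon u^4$. Then $\Psi/u^{12}$ is holomorphic in
 $(u,\varepsilon)$, and on $u=0$ it equals
 $16\bigl((3/16)^4-\varepsilon^3\bigr)$. The implicit function theorem gives
 three branches
 \[
  y=\varepsilon_iu^4+O(u^5),\qquad \varepsilon_i^3=(3/16)^4,\qquad i=1,2,3 .
 \]
 On $\Sigma$ they are graphs $v=u^2m_i(u)$, and $m_i-m_j$ has order $4$ for
 $i\ne j$. On each of them $t=cu^3$ has order $3$. Finally, $B$ and $y$ are
 defined over $\mQ$ and $(3/16)^4$ is not a rational cube, so the branches are
 conjugate under $\operatorname{Aut}(\mC)$.
\end{proof}

\begin{lemma}
\label{lem-global}
 The curve $B$ is reduced, irreducible and smooth away from $P$. Its
 normalization has genus $1$.
\end{lemma}

\begin{proof}
 Let $B'$ be the reduced union of the components through $P$, and let $d\le12$
 be its degree. It has at most three components, and its $\delta$-invariant at
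 $P$ is $3\cdot6=18$. Hence $p_a(B')\ge16$. Adjunction and the Hodge index
 theorem give $p_a(B')\le1+d(d-3)/6$. This forces $d=12$, so $B=B'$.

 The plane $t=0$ meets $B$ with multiplicity $9$ at $P$, and also in the three
 points $\rho^j(8:4:9:0)$. The total is $12$, so $(8:4:9:0)$ is a smooth point of
 $B$. The unique component through this rational point is stable under
 $\operatorname{Aut}(\mC)$. It contains one branch at $P$, hence all three, and
 so it is the whole of $B$.

 We have $p_a(B)=19$, so there is at most one singular point other than $P$. Such
 a point would be fixed by $\rho$, which is impossible because $O_0\notin B$.
 The geometric genus is therefore $19-18=1$.
\end{proof}

By Lemma~\ref{lem-local}, six successive blow-ups of triple points resolve $B$.
Let $W\to Y$ be their composition, let $e_1,\dots,e_6$ be the total exceptional
classes, and put $e=e_1+\dots+e_6$. The exceptional curves form a chain
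$F_1,\dots,F_6$, with $F_j=e_j-e_{j+1}$ for $j\le5$ and $F_6=e_6$. The functions
$u,\varepsilon$ are coordinates along $F_6\setminus F_5$. The proper transform
$\tB$ of $B$ is a smooth curve of genus $1$. It meets the chain only at the three
points $\varepsilon=\varepsilon_i$ of $F_6$, and does so transversally. We have
\[
 K_W=-H+e,\qquad \tB=4H-3e .
\]

The order of $f$ along $F_j$ is $3j$. Together with~\eqref{eq-h}, this shows that
$fh/s^6$ has odd order exactly along
\[
 D=\tB+N_0+N_1+N_2+N_3+F_1+F_3+F_5 .
\]
These eight curves are smooth and disjoint. Hence the normalization $Z$ of $W$ in
the field of Theorem~\ref{thm-main} is smooth, and $\pi\colon Z\to W$ is a double
cover branched along $D$. Over the seven $(-2)$-curves in $D$ lie seven disjoint
$(-1)$-curves. Let $\tau\colon Z\to X$ be their contraction.

\begin{proposition}
\label{prop-invariants}
 The surface $X$ is minimal of general type, with $K_X^2=3$ and
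 $\chi(\cO_X)=1$.
\end{proposition}

\begin{proof}
 From $2K_Z=\pi^*(2K_W+D)$ we get
 \[
  \tau^*(2K_X)=\pi^*M,\qquad\text{where } M=2K_W+\tB=2H-e .
 \]
 Now $3M=2H+\tB$, where $H$ is nef, $\tB$ is irreducible and $M\cdot\tB=6$. So
 $M$ is nef. Hence $K_X$ is nef, and $K_X^2=M^2/2=3$. The Euler numbers of $W$
 and $D$ are $15$ and $14$, so that of $X$ is $2\cdot15-14-7=9$. Noether's
 formula gives $\chi(\cO_X)=(3+9)/12=1$.
\end{proof}

\subsection*{Proof of $H_1(X;\mZ)=\mZ/2\mZ$}

We work on $Z$, which has the same first homology as $X$. Let $\sigma$ be the
covering involution. The preimage of $B$ in $Z$ is $\Gamma=R\cup E\cup T$, where
\[
 R=\pi^{-1}(\tB),\qquad E=\pi^{-1}(F_6),\qquad
 T=\pi^{-1}(F_1\cup\dots\cup F_5).
\]
The curve $R$ is fixed pointwise by $\sigma$. The curve $E$ has genus $1$, being
a double cover of $F_6$ with four branch points. The curve $T$ is a chain of five
smooth rational curves; it misses $R$ and meets $E$ in one point.

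Lift $\rho$ to $Z$ so that it fixes $\sqrt{fh/s^6}$. Then $\rho$ has order $3$
and commutes with $\sigma$. As $y$ is $\rho$-invariant, the action near
$F_6\setminus F_5$ is
\begin{equation}
\label{eq-rho}
 (u,\varepsilon)\longmapsto(\omega u,\omega^{-1}\varepsilon).
\end{equation}
So $\rho$ permutes the three points of $R\cap E$ cyclically. It fixes the two
points $x_1,x_2\in E$ over $\varepsilon=0$, which $\sigma$ exchanges.

We use two properties of the transfer~\cite[Chapter~III]{Br}. The map
$1+\sigma_*$ on $H_1(Z;\mZ)$ factors through $H_1(W;\mZ)$. For an odd prime $p$,
the map $\pi^*$ identifies $H^*(W;\mF_p)$ with $H^*(Z;\mF_p)^\sigma$. Since
$H_1(W;\mZ)=0$, the first property gives, with any coefficients,
\begin{equation}
\label{eq-sigma}
 \sigma^*\alpha=-\alpha\quad\text{and hence}\quad 2\alpha|_R=0
 \qquad\text{for all }\alpha\in H^1(Z).
\end{equation}

\begin{lemma}
\label{lem-restriction}
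 Let $p$ be a prime and $0\ne\alpha\in H^1(Z;\mF_p)$. Then $\alpha|_\Gamma\ne0$.
 If $p$ is odd, then $\alpha|_E\ne0$.
\end{lemma}

\begin{proof}
 The class $\alpha$ defines a connected \'etale cover of $Z$ of degree $p$. If
 $\alpha|_\Gamma=0$, the pull-back of $B$ to this cover is a sum of $p$ disjoint
 divisors of positive self-intersection. This contradicts the Hodge index
 theorem.

 Suppose that $p$ is odd and $\alpha|_E=0$. Then $\alpha$ vanishes on $E\cup T$,
 and also on $R$ by~\eqref{eq-sigma}. By the Mayer--Vietoris sequence,
 $\alpha|_\Gamma$ comes from $H^0(R\cap E;\mF_p)$, on which $\sigma$ acts
 trivially. Now~\eqref{eq-sigma} gives $\alpha|_\Gamma=0$, a contradiction.
\end{proof}

\begin{proposition}
\label{prop-H1}
 $H_1(Z;\mZ)=\mZ/2\mZ$.
\end{proposition}

\begin{proof}
 We show that $H_1(Z;\mZ)$ is finite with $2$-primary part $\mZ/2\mZ$, and then
 that $H^1(Z;\mF_p)=0$ for every odd prime $p$.

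 \smallskip
 \emph{The prime $2$.}
 Let $V\to Z$ be a connected \'etale double cover. By~\eqref{eq-sigma}, $\sigma$
 lifts to $V$. We may choose a lift with a fixed point, and this lift is an
 involution. So $V\to W$ is Galois with group $(\mZ/2\mZ)^2$, and
 $\mC(V)=\mC(Z)(\sqrt{\psi})$ for some $\psi\in\mC(W)$. The curves along which
 $\psi$ has odd order form a divisor $D'\le D$, which has even intersection
 number with every curve. After multiplying $\psi$ by $fh/s^6$ if necessary,
 $D'$ does not contain $\tB$. Intersecting with $F_6$, $F_4$, $F_2$ in turn shows
 that $D'$ does not contain $F_5$, $F_3$, $F_1$. Intersecting with the $\ell_j$
 shows that $D'$ is $0$ or $N_0+\dots+N_3$. Since $\operatorname{Pic}W$ is
 torsion-free and $\psi$ is not a square, \eqref{eq-h} shows that $\psi=h/s^2$ up
 to a square. Conversely, by~\eqref{eq-h}, $\sqrt{h/s^2}$ does define a connected
 \'etale double cover of $Z$. Thus $H^1(Z;\mF_2)=\{0,\eta\}$, where $\eta$ is the
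 class of this cover.

 We claim that $\eta|_R\ne0$. Otherwise $h/s^2=r^2$ for a rational function $r$
 on $R$. Then $r\circ\rho=\pm r$, and the sign is $+$ because $\rho^3=1$. So $r$
 takes the same value at the three points of $R\cap E$. As $h/s^2=1$ on
 $E\cup T$, we can extend $r$ by this constant value and obtain a section of the
 cover over $\Gamma$. This contradicts Lemma~\ref{lem-restriction}.

 A surjection $\alpha\colon H_1(Z;\mZ)\to\mZ/4\mZ$ would reduce to $\eta$ modulo
 $2$, and $2\alpha|_R=0$ would give $\eta|_R=0$. So there is no such surjection.
 Hence $H_1(Z;\mZ)$ is finite, with $2$-primary part $\mZ/2\mZ$.

 \smallskip
 \emph{The prime $3$.}
 Suppose that $H^1(Z;\mF_3)\ne0$. Since $\rho$ has order $3$, it fixes a nonzero
 class. Let $V\to Z$ be the corresponding \'etale triple cover, so that
 $\chi(\cO_V)=3$. Both $\rho$ and $\sigma$ lift to $V$, and the lifts of $\rho$
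 commute with the deck group. Let $\rho'$ be the lift that fixes the three points
 over $x_1$. It has order $3$, and we claim that it has no other fixed point.

 By Lemma~\ref{lem-restriction}, the preimage of $E$ is a connected curve of
 genus $1$. An automorphism of order $3$ of such a curve has at most three fixed
 points, so $\rho'$ fixes no point over $x_2$. The remaining fixed points of
 $\rho$ lie on $T$ or on $\pi^{-1}(N_0)$. Each of these two curves is simply
 connected and $\rho$-invariant, and contains a common fixed point of $\rho$ and
 $\sigma$. If $\rho'$ fixed a point over one of them, it would preserve a copy of
 that curve in $V$, and so fix a point $x'$ over such a common fixed point. The
 lift $\sigma'$ of $\sigma$ fixing $x'$ would commute with $\rho'$, since their
 commutator is a deck transformation fixing $x'$. But then $\sigma'$ would carry
 the fixed points of $\rho'$ over $x_1$ to fixed points over $x_2$. This proves
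 the claim.

 The holomorphic Lefschetz formula~\cite{AB} and~\eqref{eq-rho} now give
 \[
  \sum_i(-1)^i\operatorname{tr}\bigl(\rho'\mid H^i(V,\cO_V)\bigr)
  =\sum_{\rho'(x)=x}\frac1{\det(1-d\rho'_x)}
  =\frac{3}{(1-\omega)(1-\omega^{-1})}=1 .
 \]
 Modulo the prime $1-\omega$ of $\mZ[\omega]$, the left side is congruent to
 $\chi(\cO_V)=3$, and so to $0$. This is a contradiction.

 \smallskip
 \emph{The primes $p\ge5$.}
 By Lemma~\ref{lem-restriction}, $H^1(Z;\mF_p)$ is a $\rho$-stable subspace of
 $H^1(E;\mF_p)=\mF_p^2$, on which $\rho$ has characteristic polynomial
 $x^2+x+1$. The surface $Z$ is defined over $\mR$, and complex conjugation
 conjugates $\rho$ to $\rho^{-1}$. If $H^1(Z;\mF_p)$ were a line, $\rho$ would
 therefore act on it by a scalar $\mu$ with $\mu^2=\mu^3=1$. But $1$ is not a
 root of $x^2+x+1$ in $\mF_p$.

 It remains to exclude that $H^1(Z;\mF_p)$ has a basis of two elements
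 $\alpha,\beta$. In that case $\alpha\cup\beta$ is nonzero on $E$, has square
 zero, and is invariant under $\sigma$ and $\rho$. It vanishes on every smooth
 rational curve, and on $R$ by~\eqref{eq-sigma}. So
 $\alpha\cup\beta=\pi^*\gamma$ for a $\rho$-invariant class
 $\gamma\in H^2(W;\mF_p)$ with
 \[
  \gamma\cdot F_6\ne0,\qquad
  \gamma^2=\gamma\cdot\tB=\gamma\cdot N_i=\gamma\cdot F_j=0
  \quad(0\le i\le3,\ 1\le j\le5).
 \]
 The plane $t=-3s$ misses $P$ and the nodes. It cuts $\Sigma$ in the three lines
 $\Delta_j$ given by $\omega^ju+\omega^{-j}v=2s$, which $\rho$ permutes
 cyclically. The intersection matrix of the $13$ classes $\Delta_j$, $N_i$,
 $e_1,\dots,e_6$ has determinant $4\cdot16$, so these classes form a basis of
 $H^2(W;\mF_p)$. Since $\gamma$ is $\rho$-invariant and orthogonal to the $N_i$
 and to $F_1,\dots,F_5$, it follows that $\gamma=aH-be$, with
 $b=\gamma\cdot F_6\ne0$. The equations $\gamma\cdot\tB=0$ and $\gamma^2=0$ read
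 $2a=3b$ and $a^2=2b^2$. Hence $9b^2=4a^2=8b^2$, so $b=0$, a contradiction.
\end{proof}

By Proposition~\ref{prop-H1} we have $H_1(X;\mZ)=\mZ/2\mZ$, and in particular
$q(X)=0$. Proposition~\ref{prop-invariants} then gives
$p_g(X)=\chi(\cO_X)-1+q(X)=0$. This proves Theorem~\ref{thm-main}.

\begin{thebibliography}{99}

\bibitem{AB}
M.~F. Atiyah and R.~Bott,
\emph{A Lefschetz fixed point formula for elliptic complexes: II. Applications},
Ann. of Math. \textbf{88} (1968), 451--491.

\bibitem{BHPV}
W.~Barth, K.~Hulek, C.~Peters and A.~Van de Ven,
\emph{Compact complex surfaces}, 2nd ed., Springer, Berlin, 2004.

\bibitem{Be}
A.~Beauville,
\emph{Sur le nombre maximum de points doubles d'une surface dans $\mP^3$
$(\mu(5)=31)$}, Algebraic Geometry, Angers 1979, Sijthoff \& Noordhoff, 1980,
207--215.

\bibitem{Bo}
G.~Borrelli,
\emph{On the classification of surfaces of general type with non-birational
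bicanonical map and Du Val double planes}, arXiv:math/0312351.

\bibitem{Br}
G.~E. Bredon,
\emph{Introduction to compact transformation groups}, Academic Press, New York,
1972.

\bibitem{CCM}
A.~Calabri, C.~Ciliberto and M.~Mendes Lopes,
\emph{Numerical Godeaux surfaces with an involution},
Trans. Amer. Math. Soc. \textbf{359} (2007), 1605--1632.

\bibitem{CaSt}
A.~Calabri and E.~Stagnaro,
\emph{Surfaces of general type with vanishing geometric genus from double planes},
Matematiche (Catania) \textbf{72} (2017), no.~2, 37--68.

\bibitem{CS}
D.~Cartwright and T.~Steger,
\emph{Enumeration of the $50$ fake projective planes},
C. R. Math. Acad. Sci. Paris \textbf{348} (2010), 11--13.

\bibitem{KLP}
J.~Keum, Y.~Lee and H.~Park,
\emph{Construction of surfaces of general type from elliptic surfaces via
$\mQ$-Gorenstein smoothing}, arXiv:1008.1222.

\bibitem{MP}
M.~Mendes Lopes and R.~Pardini,
\emph{A new family of surfaces with $p_g=0$ and $K^2=3$},
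Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{37} (2004), 507--531.

\bibitem{PPS}
H.~Park, J.~Park and D.~Shin,
\emph{A complex surface of general type with $p_g=0$, $K^2=3$ and $H_1=\mZ/2\mZ$},
arXiv:0803.1322.

\bibitem{Ri}
C.~Rito,
\emph{Involutions on surfaces with $p_g=q=0$ and $K^2=3$}, arXiv:1007.5036.

\end{thebibliography}

\end{document}
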